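\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The exact integrability threshold for unique continuation in the Stokes and steady Navier--Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how singular the drift in the stationary Stokes system may be before unique continuation is lost. For drifts with $\|A\|_{L^q}\le\Theta(q)$, where $\Theta$ is nondecreasing and doubling, the answer in dimensions $n\ge3$ is the Osgood condition $\int^\infty dq/\Theta(q)=\infty$. Under this condition, which admits drifts in BMO, we prove a doubling inequality and a bound on the vanishing order. When it fails, we construct a divergence-free drift of the class and a smooth nonzero solution vanishing in a half ball. In particular no space $L^q$ with $q<\infty$ is sufficient, in contrast with the Laplacian. The same condition decides whether two steady Navier--Stokes flows with the same force that agree on an open set must coincide.
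\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega$ be a domain in $\R^n$, $n\ge2$. We consider solutions $u\in H^1_{loc}(\Omega)^n$, $p\in\mathcal D'(\Omega)$ of
\begin{equation}\label{1.1}
\begin{cases}
\Delta u+A\cdot\nabla u+\dv(V\otimes u)+\nabla p=0,\\
\dv u=0,
\end{cases}
\end{equation}
where $A,V$ are real vector fields and $\dv(V\otimes u)_i=\sum_j\partial_j(V_iu_j)$. For $V=0$ this is the Stokes system with drift, called the Oseen system if $\dv A=0$. For $V=A$ and $\dv A=0$ it is the Navier--Stokes system linearized at $-A$.

Fabre and Lebeau \cite{FL} proved weak unique continuation for bounded drifts; see also \cite{Fa}. Regbaoui \cite{Re} proved strong unique continuation when $|A|\le C|x|^{-1+\epsilon}$. Lin and Wang \cite{LW} allowed $|A|\le C|x|^{-1}|\log|x||^{-3}$ and obtained optimal three-ball inequalities and a bound on the vanishing order. They also noted that their Carleman estimates did not seem to give a doubling inequality. A version involving only the velocity is due to Lin, Uhlmann and Wang \cite{LUW}. In all of these works the drift is bounded away from one point, and we know of no earlier result in the literature without that restriction.

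For the Laplacian the corresponding question is well understood. Wolff \cite{W1} proved weak unique continuation for drifts in $L^n$. Koch and Tataru proved strong unique continuation in a slightly smaller class \cite{KT1} and showed that the exponent $n$ is sharp \cite{KT2}. Quantitative versions for drifts in $L^q$, $q>n$, are in \cite{CET}. System \eqref{1.1} has the same scaling, so one might expect the same threshold. We show that the true threshold is quite different.

Call $\Theta:[1,\infty)\to[1,\infty)$ \emph{admissible} if it is nondecreasing and $\Theta(2q)\le D\Theta(q)$ for some constant $D$. Let $Y_\Theta$ be the class of vector fields with $\sup_{q\ge1}\|A\|_{L^q}/\Theta(q)<\infty$. Such classes were introduced by Yudovich \cite{Yu} for the Euler equations. The decisive condition is
\begin{equation}\label{osg}
\int_1^\infty\frac{dq}{\Theta(q)}=\infty.
\end{equation}
Below, $B_r$ is the ball of radius $r$ about the origin.

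\begin{theorem}\label{thm1}
Let $n\ge2$ and let $\Theta$ be admissible and satisfy \eqref{osg}. There is $C=C(n,D)$ with the following property. Suppose that
\begin{equation}\label{1.3}
\|A\|_{L^q(B_1)}+\|V\|_{L^q(B_1)}\le\Theta(q)\qquad\text{for all }q\ge1,
\end{equation}
and that $u\in H^1(B_1)^n$ solves \eqref{1.1} and is not identically zero in $B_{1/2}$. Define $N$, $N_0$ and $\cN$ by
\[
N=\log\frac{\|u\|_{L^2(B_1)}}{\|u\|_{L^2(B_{1/2})}},\qquad
N_0=C(N+\Theta(1)^2),\qquad
\int_{\log N_0}^{\log\cN}\frac{dq}{\Theta(q)}=C.
\]
Then
\begin{equation}\label{1.4}
\|u\|_{L^2(B_{2r})}\le e^{C\cN}\|u\|_{L^2(B_r)}\qquad\text{for }0<r\le1/4.
\end{equation}
In particular $u$ vanishes at the origin to order at most $C\cN/\log2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge3$, let $\Theta$ be admissible, and suppose that \eqref{osg} fails. For each $\lambda\in\{0,1\}$ there are a divergence-free field $A\in Y_\Theta(B_1)$, smooth off the plane $x_1=0$, and a solution $(u,p)\in C^\infty(B_1)^{n+1}$ of \eqref{1.1} with $V=\lambda A$, such that
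\[
\supp u=B_1\cap\{x_1\le0\}.
\]
\end{theorem}

\begin{cor}\label{cor}
For $n\ge3$ and admissible $\Theta$, each of the following statements, required for all domains $\Omega$, is equivalent to \eqref{osg}.
\begin{enumerate}
\item[(i)] If $A,V$ are locally in $Y_\Theta$, a velocity $u$ solving \eqref{1.1} and vanishing to infinite order at a point is zero.
\item[(ii)] If $A$ is locally in $Y_\Theta$, $\dv A=0$ and $V=0$, a velocity $u$ solving \eqref{1.1} and vanishing on a nonempty open set is zero.
\item[(iii)] If $v_1,v_2$ are locally in $Y_\Theta$, solve
\[
-\Delta v+\dv(v\otimes v)+\nabla P=F,\qquad\dv v=0
\]
with the same $F\in\mathcal D'(\Omega)^n$, and agree on a nonempty open set, then $v_1=v_2$.
\end{enumerate}
\end{cor}

\begin{remark}\rm
The choice $\Theta(q)=Mq$ covers exponentially integrable drifts, and hence drifts in BMO. The choice $\Theta(q)=q\log^2(e+q)$ gives a counterexample in which $\exp(|A|^\alpha)$ is integrable for every $\alpha<1$. This drift belongs to every $L^q$ with $q<\infty$.
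\end{remark}

If $|A|+|V|\le M$ with $M\ge1$, Theorem~\ref{thm1} bounds the doubling index at all scales by $e^{CM}(N+1)$. The exponential factor cannot be avoided.

\begin{theorem}\label{thm3}
Let $n\ge3$. There is $c>0$ such that for every large $M$ there are a smooth divergence-free $A$ with $|A|\le M$ and a solution of \eqref{1.1} in $B_1$, with $V=0$, for which
\[
\log\frac{\|u\|_{L^2(B_{1/2})}}{\|u\|_{L^2(B_{1/4})}}\ge e^{cM}(N+1).
\]
\end{theorem}

\begin{remark}\rm
We do not decide whether \eqref{osg} is necessary when $n=2$. The point singularities of \cite{Re,LW} need not belong to $Y_\Theta$, so Theorem~\ref{thm1} complements those results. The force in our counterexample to (iii) is only in $\bigcap_{q<\infty}W^{-2,q}$, but the two flows lie in the subcritical spaces $L^q$, $n<q<\infty$. In this they differ from the compactly supported unforced flows obtained by convex integration in the supercritical space $L^2(\R^3)$ \cite{Zh}.
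\end{remark}

Here is the idea behind both directions. Eliminating the pressure leaves $\Delta^2$, whose complex characteristics are double. Because of this, a drift of size $a$ can increase the frequency $k$ of a decaying solution at the rate $d\log k/dx_1\sim a$. A wave of frequency $k$ only sees averages of the drift over balls of radius $1/k$, and these are $O(\Theta(\log k))$. So $k$ cannot become infinite within a finite distance if \eqref{osg} holds. Conversely, in three dimensions it turns out that the drift needs to be large only on thin slabs filling a fraction $k^{-c}$ of the volume, and this is what $Y_\Theta$ allows.

Several ingredients have precedents. Convex Carleman weights whose slopes avoid the integers are used in \cite{Ho,KT1}. Weights defined by an Osgood differential equation appear in \cite{DP}; for Osgood conditions on elliptic leading coefficients see \cite{Ma,Je}. Passing a solution to ever higher frequencies is the method of Pli\'s \cite{Pl} and Meshkov \cite{Me}, and Wolff \cite{W2} used concentrated waves to make a drift small in integral norms. In those constructions the coefficients can be read off from the solution. This is not possible for a divergence-free vector drift. We instead solve for the drift and the velocity together, using that the linearized problem is underdetermined, somewhat as in Corvino's gluing method \cite{Co}.

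Section~\ref{sec2} contains the Carleman estimates and Section~\ref{sec3} the interior estimates. Theorem~\ref{thm1} is proved in Section~\ref{sec4}. Section~\ref{sec5} constructs approximate solutions, and Section~\ref{sec6} turns them into exact ones. The remaining proofs are in Section~\ref{sec7}.

\section{Carleman estimates}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4}, constants implicit in $\lesssim$ depend only on $n$ and $D$, and $\|\cdot\|$ is the $L^2$ norm. Replace $\Theta(q)$ by a smooth weighted average of $\Theta(sq)$ over $1\le s\le2$. The new function lies between $\Theta$ and $D\Theta$, and we may therefore assume
\begin{equation}\label{2.1}
0\le\Theta'\lesssim\Theta,\qquad \Theta(sq)\le Ds^{\log_2D}\Theta(q)\quad(s\ge1).
\end{equation}

Put $t=-\log|x|$. Given $K\ge1$ and $\beta\in\mathbb N+\frac12$, define $\tau(t)$ for $t\ge0$ by
\begin{equation}\label{2.2}
\int_{\log\tau(t)}^{\log\beta}\frac{dq}{\Theta(q)}=2Ke^{-t/2},
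\qquad\text{so that}\qquad \tau'=Ke^{-t/2}\tau\,\Theta(\log\tau).
\end{equation}
Thus $\tau$ increases to $\beta$. We only use values of $\beta$ for which
\begin{equation}\label{2.3}
\tau(0)\ge C_K\Theta(1)^2,
\end{equation}
with $C_K=C(K,n,D)$ large. Since $\Theta(\log\tau)\lesssim\Theta(1)\tau^{1/2}$, this makes $1/\tau$ and $\tau'/\tau^2$ as small as we wish. Set
\[
\psi(t)=\int_0^t\tau,\qquad w=e^{\psi}|x|^{-n/2},\qquad\kappa=(1+\tau')^{1/2},\qquad\rho=|x|/\tau.
\]

\begin{lemma}\label{lem2.1}
For $v\in C_0^\infty(B_1\setminus\{0\})$ we have $\|\kappa^2\tau^2wv\|\lesssim\||x|^4w\Delta^2v\|$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{2.4}
(\tau-l)^2+\tau'\gtrsim\kappa^2\qquad\text{for all }l\in\Z.
\end{equation}
If $\beta-\tau<1/4$, then $|\tau-l|\ge1/4$. Otherwise \eqref{2.2} gives $2Ke^{-t/2}\gtrsim1/(\tau\Theta(\log\tau))$, that is, $\tau'\gtrsim1$. This proves \eqref{2.4}.

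Next, $\tau''/\tau'=-\frac12+O(\tau'/\tau)$ by \eqref{2.1}. Hence $|\kappa'/\kappa|\le\frac18\sqrt{\tau'}+C\tau'/\tau$. It follows that each of the functions $\mu=1,\kappa,\kappa^2,\kappa^2\tau$ satisfies $|\mu'/\mu|\le\frac12\sqrt{\tau'}$. For $g\in C_0^\infty(0,\infty)$, integration by parts gives
\[
\int|(\partial_t-\tau+l)g|^2dt=\int|g'|^2+\big((\tau-l)^2+\tau'\big)|g|^2\,dt.
\]
Taking $g=\mu e^\psi f$ and absorbing the term containing $\mu'/\mu$, we get
\begin{equation}\label{2.5}
\int\mu^2e^{2\psi}|(\partial_t+l)f|^2dt\ge\frac14\int\mu^2e^{2\psi}\big((\tau-l)^2+\tau'\big)|f|^2dt.
\end{equation}
On spherical harmonics of degree $j$, the operator $|x|^4\Delta^2$ acts as
\[
(\partial_t+j)(\partial_t+j+2)(\partial_t+2-n-j)(\partial_t+4-n-j).
\]
Apply \eqref{2.5} to the four factors in turn. By \eqref{2.4} each of the first two gains $\kappa$. For the last two $l\le2$, so each gains $\tau$. Summing over $j$ finishes the proof.
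\end{proof}

We need a version for rough right-hand sides. The function $\rho$ has small Lipschitz constant. So $\overline B_{3/4}\setminus\{0\}$ has a locally finite cover by balls $Q_a=B(x_a,\rho_a)$, $\rho_a=\rho(x_a)$, centered in this set, such that the balls $4Q_a\subset B_1$ have bounded overlap. Let $\chi_a$ be a subordinate partition of unity with $|\nabla^l\chi_a|\lesssim\rho_a^{-l}$ for $l\le4$. On $4Q_a$ the variable $t$ changes by $O(1/\tau)$, so $w,\tau,\kappa,\rho$ are comparable to their values at $x_a$. Define
\[
[v]_a=\rho_a^{n/2}\big\|\Delta^2\big(v(x_a+\rho_a\,\cdot)\big)\big\|_{H^{-4}(B_2)}.
\]
Clearly $[v]_a\lesssim\|v\|_{L^2(2Q_a)}$.

\begin{lemma}\label{lem2.2}
If $v\in L^2$ has compact support in $\overline B_{3/4}\setminus\{0\}$, then
\[
\|\kappa^2\tau^2wv\|^2\lesssim\sum_a(\tau^4w)(x_a)^2\,[v]_a^2.
\]
\end{lemma}

\begin{proof}
Cut off a fundamental solution of $\Delta^2$ to obtain a kernel supported in $B_1$ whose bi-Laplacian is the Dirac mass plus a smooth function. Convolution with this kernel maps $H^{-4}$ to $L^2$. Rescale it by $\rho_a$ and apply it to $\chi_a\Delta^2v$. We obtain $v_a$, supported in $2Q_a$, with
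\[
\Delta^2v_a=\chi_a\Delta^2v+r_a,\qquad r_a\in C_0^\infty,\qquad\|v_a\|+\rho_a^4\|r_a\|\lesssim[v]_a.
\]
The function $v-\sum v_a$ has bi-Laplacian $-\sum r_a$, so it is smooth and Lemma~\ref{lem2.1} applies to it. As $|x|^4\rho^{-4}=\tau^4$, it satisfies the required bound. So does $\sum v_a$, because $\kappa\le\tau$.
\end{proof}

\section{Interior estimates}\label{sec3}

Write $F=A\cdot\nabla u+\dv(V\otimes u)$. Then \eqref{1.1} gives $\Delta p=-\dv F$, and so
\begin{equation}\label{3.1}
\Delta^2u=(\nabla\dv-\Delta)F.
\end{equation}

\begin{lemma}\label{lem3.1}
If $u\in H^1(B_4)^n$ solves \eqref{1.1} and $\epsilon=\|A\|_{L^{2n}(B_4)}+\|V\|_{L^{2n}(B_4)}$ is small enough, then $\|\Delta^2u\|_{H^{-4}(B_2)}\lesssim\epsilon\|u\|_{L^2(B_4)}$.
\end{lemma}

\begin{proof}
By \eqref{3.1} and the H\"older and Sobolev inequalities,
\begin{equation}\label{3.2}
\|\Delta^2u\|_{H^{-3}(B_s)}\lesssim\epsilon\|u\|_{H^1(B_s)},\qquad s=1,2.
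\end{equation}
Let $d(x)=4-|x|$ and $Q=B(x,d(x)/2)$. Rescaling $Q$ to $B_1$ increases $\epsilon$ by at most a constant factor. Thus \eqref{3.2} and the interior estimate for $\Delta^2$ give
\[
\|d\,\nabla u\|_{L^2(Q/2)}\lesssim\epsilon\|d\,\nabla u\|_{L^2(Q)}+\|u\|_{L^2(Q)}.
\]
Sum the squares over a Whitney cover and absorb the first term. This yields $\|d\,\nabla u\|_{L^2(B_4)}\lesssim\|u\|_{L^2(B_4)}$. Now use \eqref{3.2} with $s=2$.
\end{proof}

\begin{lemma}\label{lem3.2}
Under the hypotheses of Theorem~\ref{thm1},
\[
[u]_a\lesssim K^{-1}(\kappa^2\tau^{-2})(x_a)\,\|u\|_{L^2(4Q_a)}.
\]
\end{lemma}

\begin{proof}
Rescale $4Q_a$ to $B_4$, and evaluate $t,\tau,\rho$ at $x_a$. The coefficients become $\rho A(x_a+\rho\,\cdot)$ and $\rho V(x_a+\rho\,\cdot)$. Use \eqref{1.3} with $q=\max(2n,\log(1/\rho))$. Since $\log(1/\rho)=t+\log\tau$, we find from \eqref{2.1} and \eqref{2.2} that
\[
\epsilon\lesssim\rho^{1-n/q}\Theta(q)\lesssim\rho\,\Theta(t+\log\tau)\lesssim\frac{e^{-t/2}\Theta(\log\tau)}{\tau}=\frac{\tau'}{K\tau^2}.
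\]
This is small by \eqref{2.3}, so Lemma~\ref{lem3.1} applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Write $I(s)=\|u\|_{L^2(B_s)}$, and regard the decreasing radial function $w$ as a function of $|x|$. Apply Lemma~\ref{lem2.2} to $v=u\mathbf 1_G$, where $G=\{r/2\le|x|\le3/4\}$. If $4Q_a\subset G$ we use Lemma~\ref{lem3.2}. For every other $a$ with $[v]_a\neq0$, the ball $2Q_a$ lies in $\{r/3<|x|<r\}$ or in $\{2/3<|x|<1\}$, and we use $[v]_a\lesssim\|u\|_{L^2(2Q_a)}$. With $\tau_1$ the value of $\tau$ at $|x|=2/3$, this gives
\[
\|\kappa^2\tau^2wv\|\lesssim K^{-1}\|\kappa^2\tau^2wv\|+\beta^4w(r/3)I(r)+\tau_1^4w(2/3)I(1).
\]
Fix $K=K(n,D)$ so large that the first term can be absorbed. For $s=2r$ and $s=1/2$ we have $w(s)I(s)\le\|wv\|+w(r/3)I(r)$. Therefore
\begin{equation}\label{4.1}
w(2r)I(2r)+w(1/2)I(1/2)\le C_1\beta^4w(r/3)I(r)+C_1\tau_1^4w(2/3)I(1).
\end{equation}

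Take $\beta\in[\cN,\cN+1)$. If the constant $C$ of the theorem is at least $2KD$, then \eqref{2.2} shows that $\tau(0)\ge N_0$; the factor $D$ accounts for the smoothing of $\Theta$. For large $C$ this implies \eqref{2.3}, and also
\[
C_1\tau_1^4w(2/3)I(1)\le C_1\tau_1^4(3/4)^{\tau_1}e^Nw(1/2)I(1/2)\le w(1/2)I(1/2).
\]
So the last term of \eqref{4.1} cancels against the left side. Since $w(r/3)\le6^{\beta+n/2}w(2r)$, we obtain \eqref{1.4}. Iterating \eqref{1.4} bounds the vanishing order.\qed

\section{Approximate solutions}\label{sec5}

Now $n=3$, $t=x_1$, and $\Theta$ is any admissible function, smoothed as in \eqref{2.1}. The other notation of Sections~\ref{sec2}--\ref{sec4} is discarded. Implicit constants may depend on $\Theta$, but not on the large number $k_0$ below.

Fix a nonzero $b\in C_0^\infty(\frac14,\frac34)$ with $0\le b\le1$, and put $b_0=\int b$. Starting from $t_0=0$ and $k_0$, define
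\begin{gather*}
\delta_j^2=k_j\Theta(\log k_j),\qquad L_j=k_j^{1/1000},\qquad T_j=L_j^3/\delta_j,\\
t_{j+1}=t_j+T_j,\qquad k_{j+1}=k_j+b_0\delta_j^2T_j.
\end{gather*}
The region $t_j\le t<t_{j+1}$ is called \emph{stage $j$}. We have $k_j\to\infty$ and $\delta_j=k_j^{1/2+o(1)}$, and the ratios of consecutive parameters are close to $1$. Since $\log(k_{j+1}/k_j)\asymp T_j\Theta(\log k_j)$,
\begin{equation}\label{5.1}
t_\infty:=\sum_jT_j\asymp\int_{\log k_0}^\infty\frac{dq}{\Theta(q)}.
\end{equation}
Define $f$ by $f(t)=k_0t$ for $t\le0$ and $f''(t)=\delta_j^2\,b((t-t_j)/T_j)$ in stage $j$. Then $f'(t_j)=k_j$. A parameter without an index refers to the stage under discussion, or to the stage of the point where it is evaluated. We also put
\[
h=L/\delta,\qquad\Lambda=L\delta,\qquad\nu=L^3\delta.
\]

Choose $36$ pairwise non-parallel unit vectors orthogonal to $e_1$. Assign $18$ of them to the even stages and $18$ to the odd stages, in such a way that each group contains two orthogonal vectors. These two are the axes of the coordinates $(y,z)$ used in stages of that parity. Let $\Xi$ consist of the $36$ vectors and their negatives. For $\theta\in\Xi$ set
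\[
\zeta_\theta=-e_1+i\theta,\qquad Z_\theta=\zeta_\theta\cdot\nabla.
\]
Dot products are bilinear, so $\zeta_\theta\cdot\zeta_\theta=0$.

In stage $j$, let $\hat z$ be $z$ minus a nearest point of $h\Z$, and put
\[
s=\Lambda\dist\big(z,h(\Z+\tfrac12)\big),\qquad\varphi=f(t)-\tfrac12f''(t)\hat z^2.
\]
Let $I_j=[t_j-T_j/10,\,t_{j+1}+T_j/10]$. As $f''=0$ near the ends of each stage, the formula of stage $j$ represents $\varphi$ throughout $I_j$. The function $\varphi$ is locally Lipschitz, and
\begin{equation}\label{5.2}
|\nabla\varphi-f'(t)e_1|\lesssim\Lambda,\qquad|f'-k|\lesssim\nu,\qquad0\le f-\varphi\le L^2.
\end{equation}
The set of \emph{slabs} is $S=\bigcup_j\{t\in I_j,\ s\le3\}$, where $s$ is that of stage $j$. The slabs have width $6/\Lambda$ and spacing $h$, so they fill a fraction $O(L^{-2})$ of each stage.

\begin{prop}\label{prop5}
There are smooth functions $g_\theta$, $\theta\in\Xi$, on $\{0<t<t_\infty\}$, with $g_{-\theta}=\overline{g_\theta}$, such that, with $m=\max_\theta|g_\theta|$:
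\begin{enumerate}
\item[(a)] $|(\nabla-k\zeta_\theta)^\alpha g_\theta|\le C_\alpha\nu^{|\alpha|}L^4e^{-\varphi}$ for every multi-index $\alpha$;
\item[(b)] at each point, $|g_\theta|\gtrsim L^{-4}e^{-\varphi}$ for two non-parallel vectors $\theta$;
\item[(c)] $|Z_\theta^2g_\theta|\lesssim\delta^2(\mathbf 1_S+L^{-2})\,m$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $j$ we construct $18$ functions on $I_j\times\R^2$, one for each direction $\theta$ assigned to stage $j$, and write $Z$ for the corresponding $Z_\theta$. Fix a smooth $\varrho:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

\emph{Step 1: the slab wave.} Its direction is the $y$-axis. Let $\phi=f-h^2f''/8$. Then $|\phi''|\lesssim\delta^2$ and $|\phi'-k|\lesssim\nu$, and $|\phi-\varphi|\lesssim1$ where $s\le3$. Let $d=c_0/\delta$ with $c_0$ a small constant. For integers $l$ put
\[
G_l=\exp\big(-\phi(ld)+\phi'(ld)(ld-t+iy)\big).
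\]
Then $ZG_l=0$, and $|G_l|=e^{-\phi+O(c_0^2)}$ for $|t-ld|\le d$. Choose a smooth nondecreasing $\vartheta$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $\vartheta(\sigma)=\sigma$ on $[\frac14,\frac34]$. On $[ld,(l+1)d]$ define
\[
G=(1-\vartheta(\sigma))G_l+\vartheta(\sigma)G_{l+1},\qquad\sigma=t/d-l.
\]
If this interval does not meet $\supp f''$, then $G=G_l$ and $|G|=e^{-\phi}$ on it. Suppose that it does. The function $\log|G_{l+1}/G_l|$ is affine in $\sigma$ with coefficients $O(c_0^2)$. Hence $\vartheta|G_{l+1}/G_l|-(1-\vartheta)$ has a single zero $\sigma_*=\frac12+O(c_0^2)$, and its absolute value is $\gtrsim|\sigma-\sigma_*|$. Let $\cV$ be the set of the corresponding values of $t$. We have
\begin{equation}\label{5.3}
|G|\gtrsim\min\big(1,\delta\dist(t,\cV)\big)e^{-\phi},\qquad|Z^2G|\lesssim\delta^2|G|.
\end{equation}
The second inequality holds because $Z^2G=d^{-2}\vartheta''(\sigma)(G_{l+1}-G_l)$ vanishes for $\frac14\le\sigma\le\frac34$. The slab wave is $g=L^4\varrho(s)G$. Since $Z$ contains no $z$-derivative, $|Z^2g|\lesssim\delta^2|g|$.

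\emph{Step 2: the gap wave.} Its direction is the $z$-axis, and it is given by
\[
g=(1-\varrho(s+1))e^{-\Phi},\qquad\Phi=f-i\hat zf'-\tfrac12\hat z^2f''.
\]
It is smooth, because it vanishes for $s\le1$. For $s\ge2$ its modulus is $e^{-\varphi}$. We compute $Z\Phi=\frac12\hat z^2f'''$, which gives $|Z^l\Phi|\lesssim(\delta/L)^l$ for $1\le l\le4$. Hence
\begin{equation}\label{5.4}
|Z^lg|\lesssim\mu\varpi^le^{-\varphi},\qquad0\le l\le4,
\end{equation}
with $(\mu,\varpi)=(1,\delta/L)$ where $s\ge2$, and $(\mu,\varpi)=(1,\Lambda)$ where $s\le2$.

\emph{Step 3: the auxiliary waves.} Split the lattice $\Lambda^{-1}\Z^3$ into eight classes according to the parities of the coordinates. Assign two of the remaining $16$ directions to each class. Let $\varrho_1\in C_0^\infty((-1,1)^3)$ equal $1$ on $[-\frac12,\frac12]^3$. For such a direction $\theta$ put
\[
g=L^{-4}\sum_{x'}\varrho_1(\Lambda(x-x'))\exp\big(-\varphi(x')+f'(x_1')\,\zeta_\theta\cdot(x-x')\big),
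\]
where $x'$ runs over the corresponding class. The terms have disjoint supports. By \eqref{5.2}, each exponential has modulus comparable to $e^{-\varphi}$ on the support of its term. So these waves give (b), and they satisfy \eqref{5.4} with $(\mu,\varpi)=(L^{-4},\Lambda)$.

Differentiating the formulas, we see that the slab wave satisfies (a), and that the other $17$ waves satisfy (a) without the factor $L^4$.

\emph{Step 4: correction near $\cV$.} The slab wave has zeros on the planes $t\in\cV$, so the other errors must vanish there. Let
\[
r=\frac1{L^2\delta},\qquad P(t)=\frac12\sum_{v\in\cV}(t-v)^2\varrho\Big(\frac{|t-v|}r\Big),\qquad\omega(t)=\min\Big(1,\frac{\dist(t,\cV)}r\Big).
\]
Replace each wave $g$ of Steps 2 and 3 by $\tilde g=g-PZ^2g$. Then
\[
Z^2\tilde g=(1-P'')Z^2g+2P'Z^3g-PZ^4g.
\]
Here $|1-P''|+|P'|/r+|P|/r^2\lesssim\omega$ and $r\varpi\le1/L$. Therefore
\begin{equation}\label{5.5}
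|Z^2\tilde g|\lesssim\omega\mu\varpi^2e^{-\varphi},\qquad|\tilde g-g|\lesssim L^{-2}\mu e^{-\varphi}.
\end{equation}
In particular (b) is preserved. So is (a), since $r^{-1}\le\nu$ and $r^2\nu^2=L^2$.

\emph{Step 5: joining the stages.} Multiply all waves of stage $j$ by one cutoff $\psi_j(t)$ with values in $[0,1]$, equal to $1$ on $[t_j,t_{j+1}]$, supported in $I_j$, and satisfying $|\psi_j^{(l)}|\lesssim T_j^{-l}$. Let $g_\theta$ be the sum of all waves with direction $\theta$, and let $g_{-\theta}=\overline{g_\theta}$. The summands come from stages of the same parity and have disjoint supports. So (a) and (b) hold.

To prove (c), take a point in stage $j$. Where $s\ge2$ the gap wave gives $m\gtrsim e^{-\varphi}$. Where $s\le2$, \eqref{5.3} gives $m\gtrsim L^2\omega e^{-\varphi}$. By \eqref{5.5}, the error $|Z^2\tilde g|$ of the gap wave is $O(L^{-2}\delta^2e^{-\varphi})$ in the first region and $O(L^2\delta^2\omega e^{-\varphi})$ in the second. The error of an auxiliary wave is $O(L^{-2}\delta^2\omega e^{-\varphi})$. Together with Step 1, this proves (c) for the waves of stage $j$.

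Suppose that the point also lies over $I_{j'}$, where $j'=j\pm1$. Then $\omega=1$, so $m\gtrsim e^{-\varphi}$. For a wave $g$ of stage $j'$, the term $\psi_{j'}Z^2g$ is estimated as before, because the slab wave of that stage carries the same factor $\psi_{j'}$. That slab wave satisfies $Zg=0$ here. So for every wave of stage $j'$ the remaining terms satisfy
\[
|-2\psi_{j'}'Zg+\psi_{j'}''g|\lesssim\Big(\frac\Lambda T+\frac{L^4}{T^2}\Big)e^{-\varphi}\lesssim L^{-2}\delta^2m.\qedhere
\]
\end{proof}

\section{Exact solutions}\label{sec6}

Fix $\lambda\in\{0,1\}$ and write
\[
\cB(A,u)=A\cdot\nabla u+\lambda\,u\cdot\nabla A,\qquad\cU W=\Delta W-\nabla\dv W.
\]
Note that $\dv\cU W=0$ and $\Delta\cU W+\nabla\Delta\dv W=\Delta^2W$. We look for $u=\cU W$ and $A=\curl\Psi$, so that both fields are automatically divergence free. We start with the linearized problem at a sum of plane waves. Let $\|F\|_*=\sup e^t|F|$.

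\begin{lemma}\label{lem6.1}
Let $c_\theta$, $\theta\in\Xi$, be complex numbers with $c_{-\theta}=\overline{c_\theta}$ and $\max|c_\theta|=1$. Suppose that $|c_\theta|\ge\eta>0$ for two non-parallel vectors $\theta$, and put $w=\sum_\theta c_\theta\zeta_\theta e^{\zeta_\theta\cdot x}$. There is a linear map $E\mapsto(W,\pi,\Psi)$, acting on real fields on $\R^3$ with $\|E\|_*<\infty$, such that
\[
\Delta^2W+\nabla\pi+\cB(\curl\Psi,w)=E,
\]
\[
\sum_{l\le3}\|\nabla^lW\|_*+\|\pi\|_*\lesssim\eta^{-1}\|E\|_*,\qquad\|\nabla^l\Psi\|_\infty\le C_l\eta^{-1}\|E\|_*\quad(l\ge0).
\]
Moreover, if $E=\chi\,e_1\operatorname{Re}(ce^{\zeta_\theta\cdot x})$ with $\theta\in\Xi$, $|c|\le1$, $|\chi|\le1$ and $|\nabla\chi|\le1/R$, then
\begin{equation}\label{6.1}
\|\Psi\|_\infty+\|\nabla\Psi\|_\infty\lesssim1+(\eta R)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
As $w$ is real, we may work with complex fields and take real parts at the end. Write $E=e^{-t}F$. On $e^{-t}e^{i\xi\cdot x}$ the gradient acts as $\zeta(\xi)=i\xi-e_1$. The symbol $\zeta(\xi)\cdot\zeta(\xi)=1-|\xi|^2-2i\xi_1$ vanishes exactly on the circle $\Gamma=\{\xi_1=0,\ |\xi|=1\}$.

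Suppose that the spectrum of $F$ lies in a fixed closed set disjoint from $\Gamma$. Then we can solve $\Delta^2W=E$ by dividing by $(\zeta\cdot\zeta)^2$. With a cutoff, this is a smooth multiplier of order $-4$, whose kernel has integrable derivatives up to order three. We call such terms \emph{nonresonant}. By compactness and a partition of unity, it remains to treat $F$ with spectrum in a sufficiently small ball about a given $\xi^0\in\Gamma$.

Let $\gamma\in\Xi$ with $\gamma\ne\xi^0$ and $c_\gamma\neq0$, and put $\mu=\xi-\gamma$. Let $H$ be a bounded field with spectrum in our ball such that $\mu\cdot\widehat H(\xi)=0$. Then
\[
A=c_\gamma^{-1}e^{-i\gamma\cdot x}H
\]
is divergence free, and its spectrum is compact and avoids the origin. So $A=\curl\Psi$ with $\Psi=-\Delta^{-1}\curl A$. We have
\begin{equation}\label{6.2}
\begin{gathered}
\cB(A,w)=e^{-t}\sum_{\theta\in\Xi}\frac{c_\theta}{c_\gamma}e^{i(\theta-\gamma)\cdot x}\,n_\theta(-i\nabla)H,\\
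n_\theta(\xi)v=(v\cdot\zeta_\theta)\zeta_\theta+i\lambda(\mu\cdot\zeta_\theta)v.
\end{gathered}
\end{equation}
The term with index $\theta$ has spectrum near $\xi^0-\gamma+\theta$. A sum of three unit vectors in a plane is a unit vector only if two of them are opposite. This follows from the identity $|a+b+c|^2-1=(a+b)(b+c)(c+a)/(abc)$ for unimodular complex numbers. So, if the ball is small, all terms of \eqref{6.2} are nonresonant except those with $\theta=\gamma$ or $\theta=-\xi^0$.

\emph{The case $\lambda=1$.} Take $\gamma$ with $|c_\gamma|=1$, changing its sign if necessary so that $\gamma\neq\xi^0$. We claim that
\[
(v,\pi)\longmapsto n_\gamma(\xi)v+\pi\zeta(\xi)
\]
is an isomorphism from $\{v\in\mathbb C^3:v\cdot\mu=0\}\times\mathbb C$ onto $\mathbb C^3$ at $\xi=\xi^0$, and hence nearby. Write $\zeta=\zeta(\xi^0)=\zeta_\gamma+i\mu$. Then
\[
\sigma:=\zeta\cdot\zeta_\gamma=i\mu\cdot\zeta_\gamma=1-\xi^0\cdot\gamma\ne0,\qquad v\cdot\zeta=v\cdot\zeta_\gamma.
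\]
Suppose that $(v\cdot\zeta_\gamma)\zeta_\gamma+\sigma v+\pi\zeta=0$. Multiplying by $\zeta$ gives $2\sigma\,v\cdot\zeta_\gamma=0$. Multiplying by $\zeta_\gamma$ then gives $\pi=0$, and so $v=0$. This proves the claim.

The inverse map is a smooth multiplier. It produces $H$ and a pressure whose gradient, together with the term $\theta=\gamma$ of \eqref{6.2}, equals $E$. If $\xi^0=-\gamma$, all other terms are nonresonant and we are done. For other $\xi^0$ there may be one more resonant term, with $\theta=-\xi^0$. Its spectrum is near $-\gamma$, so it is removed by the case just settled. All bounds are independent of $\eta$, and \eqref{6.1} holds trivially.

\emph{The case $\lambda=0$.} For any $\gamma\ne\xi^0$ in $\Xi$ there is a smooth vector $v(\xi)$, defined near $\xi^0$, with
\[
v\cdot\mu=0,\qquad v\cdot\zeta_\gamma=1,\qquad\text{and, if }\gamma\ne-\xi^0,\quad v\cdot\zeta(-\xi^0)=0.
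\]
Indeed, for $\gamma\ne\pm\xi^0$ the vectors $\xi^0-\gamma$, $\zeta_\gamma-\zeta(-\xi^0)=i(\xi^0+\gamma)$ and $\zeta_\gamma$ are independent; for $\gamma=-\xi^0$ the first and the last are. Given a scalar function $F_0$ with spectrum in the ball, take $H=v(-i\nabla)F_0$. Then \eqref{6.2} equals $e^{-t}F_0\zeta_\gamma$ plus nonresonant terms. Thus data parallel to $\zeta_\gamma$ can be treated with bounds $O(1/|c_\gamma|)$. Data whose Fourier transform is parallel to $\zeta(\xi)$ are absorbed by the pressure.

Now fix non-parallel $\gamma,\gamma'$ with $|c_\gamma|=1$ and $|c_{\gamma'}|\ge\eta$. The values of $\zeta$ at three distinct points of $\Gamma$ are independent. If $\xi^0\ne\pm\gamma$, we expand $\widehat F$ in the basis $\zeta(\xi),\zeta_\gamma,\zeta_{-\gamma}$, and $\eta$ does not enter. If $\xi^0=\pm\gamma$, we use the basis $\zeta(\xi),\zeta(-\xi^0),\zeta_{\gamma'}$, on a ball containing no other point of $\Xi$. This costs a factor $\eta^{-1}$ in the last component only. Since $e_1=-\frac12(\zeta_\gamma+\zeta_{-\gamma})$, that component of $e_1$ vanishes at $\xi=\xi^0$.

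Hence the part of $\Psi$ carrying the factor $1/c_{\gamma'}$ is obtained from $F$ through a smooth compactly supported multiplier $M(\xi)$ with $M(\theta)e_1=0$ for all $\theta\in\Xi$. Its kernel has a finite first moment, so $M(-i\nabla)(\chi e_1e^{i\theta\cdot x})=O(1/R)$. This proves \eqref{6.1}.

In both cases the multipliers depend only on the finitely many choices of $\gamma,\gamma'$, so the constants are uniform.
\end{proof}

With the functions of Proposition~\ref{prop5}, put
\[
W^0=e_1\sum_{\theta\in\Xi}g_\theta,\qquad u^0=\cU W^0,\qquad E^0=\Delta^2W^0,\qquad\varepsilon=\delta/k.
\]
Cover $\{t_1\le t<t_\infty\}$ by balls $Q_a$ with centers $x_a$ and radii $k(x_a)^{-3/4}$, such that the balls $2Q_a\subset\{0<t<t_\infty\}$ have bounded overlap. Choose cutoffs $\chi_a\in C_0^\infty(Q_a)$ and $\tilde\chi_a\in C_0^\infty(2Q_a)$ with derivatives of order $l$ of size $O(k^{3l/4})$. We require that $\tilde\chi_a=1$ on $Q_a$ and that $\chi:=\sum\chi_a=1$ for $t\ge t_1$.

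On $2Q_a$ we freeze the waves. Write
\[
k=k(x_a),\quad X=k(x-x_a),\quad m_a=m(x_a),\quad c_\theta=g_\theta(x_a)/m_a,
\]
and let $w_a(X)$ be the corresponding field of Lemma~\ref{lem6.1}. By (a) and (b) we have $L^{-4}e^{-\varphi}\lesssim m\lesssim L^4e^{-\varphi}$, and we can take $\eta\asymp L^{-8}$. By (a) and \eqref{5.2}, the derivatives of order $l$ of $g_\theta e^{-\zeta_\theta\cdot X}$ are $O(\nu^lL^8m_a)$ on $2Q_a$. Put $\varsigma=L^8\nu k^{-3/4}$. For large $k_0$,
\begin{equation}\label{6.3}
k^{-1/4}\le\varsigma,\qquad L^8\varsigma\le k^{-0.23}.
\end{equation}
It follows that $m\asymp m_ae^{-X_1}$ on $2Q_a$. Since $\cU(e_1e^{\zeta_\theta\cdot x})=\zeta_\theta e^{\zeta_\theta\cdot x}$, it also follows that
\begin{equation}\label{6.4}
\big|\nabla^l\big(u^0-k^2m_aw_a(X)\big)\big|\lesssim\varsigma k^{2+l}m,\qquad l=0,1.
\end{equation}
Finally, $\Delta=2kZ_\theta+(\nabla-k\zeta_\theta)^2$ and $Z_\theta=\zeta_\theta\cdot(\nabla-k\zeta_\theta)$. Therefore
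\begin{equation}\label{6.5}
E^0=4k^2e_1\sum_\theta(Z_\theta^2g_\theta)(x_a)\,e^{\zeta_\theta\cdot X}+O(k^2\nu^2\varsigma m),
\end{equation}
and the remainder is $O(k^{-0.23}k^4\varepsilon^2m)$.

Let $E$ be a measurable field on $\{0<t<t_\infty\}$, and for $\sigma\in\{0,\frac15\}$ let
\[
\|E\|_\sigma=\sup\frac{|E|}{k^{4-\sigma}\varepsilon^2m}.
\]
Apply Lemma~\ref{lem6.1} in the variable $X$ to $\chi_aE/(k^4m_a)$, and call the result $(W_a,\pi_a,\Psi_a)$. Returning to the variable $x$, define the linear operators
\begin{gather*}
W[E]=\sum_a\tilde\chi_am_aW_a,\qquad\pi[E]=\sum_a\tilde\chi_ak(x_a)^3m_a\pi_a,\\
\Psi[E]=\sum_a\tilde\chi_a\Psi_a,\qquad A[E]=\curl\Psi[E],\\
\cR E=\Delta^2W[E]+\nabla\pi[E]+\cB(A[E],u^0)-\chi E.
\end{gather*}
Let $S'$ be defined like $S$, with $4$ in place of $3$ and $T_j/5$ in place of $T_j/10$.

\begin{lemma}\label{lem6.2}
If $\|E\|_\sigma\le1$, then
\begin{gather}
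\sum_{l\le3}k^{-l}|\nabla^lW[E]|+k^{-3}|\pi[E]|\lesssim L^8k^{-\sigma}\varepsilon^2m,\label{6.6}\\
|\nabla^l\Psi[E]|\le C_lL^8k^{l-\sigma}\varepsilon^2\quad(l\ge0),\qquad|\cR E|\lesssim k^{-0.23}k^{4-\sigma}\varepsilon^2m.\label{6.7}
\end{gather}
Furthermore $\|E^0\|_0\lesssim1$ and
\begin{equation}\label{6.8}
|A[E^0]|\lesssim k\varepsilon^2(\mathbf 1_{S'}+L^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $W,\pi,\Psi$ are the rescaled bounds of Lemma~\ref{lem6.1}. Since $\tilde\chi_a\chi_a=\chi_a$, the remainder $\cR E$ consists of two kinds of terms. In the first kind at least one derivative falls on some $\tilde\chi_a$, which gains $k^{-1/4}$. These terms involve at most three derivatives of $W_a$, none of $\pi_a$, and one of $\Psi_a$. In the second kind $u^0$ is replaced by the difference in \eqref{6.4}, which gains $\varsigma$. Both kinds lose $\eta^{-1}\asymp L^8$, so \eqref{6.3} gives the bound for $\cR E$.

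The bound $\|E^0\|_0\lesssim1$ follows from (c) and \eqref{6.5}, which holds about any point. After multiplication by $\chi_a/(k^4m_a)$, the main term of \eqref{6.5} is a sum of the special data of Lemma~\ref{lem6.1}. Here $R\asymp k^{1/4}$, and by (c) the coefficients are $O(\varepsilon^2(\mathbf 1_S(x_a)+L^{-2}))$. We have $\eta R\ge1$, and $2Q_a\subset S'$ if $x_a\in S$. So \eqref{6.1} gives \eqref{6.8} for this part. The remainder in \eqref{6.5} contributes $O(L^8k^{-0.23}k\varepsilon^2)$, which is smaller.
\end{proof}

\begin{prop}\label{prop6}
If $k_0$ is large, there are smooth $u,p,\Psi$ on $\{t_1<t<t_\infty\}$ such that \eqref{1.1} holds with $A=\curl\Psi$ and $V=\lambda A$, and
\begin{gather}
|A|\lesssim\Theta(\log k)(\mathbf 1_{S'}+L^{-2}),\qquad|\Psi|\lesssim k^{-1/2},\qquad|\nabla^lA|\le C_lk^{l+1},\label{6.9}\\
|\nabla^lu|+|\nabla^lp|\le C_lk^{l+4}e^{-\varphi},\qquad\|u\|_{L^2(B(x,1/k))}\gtrsim e^{-\varphi(x)}.\label{6.10}
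\end{gather}
The last inequality holds whenever the ball lies in the region.
\end{prop}

\begin{proof}
Consider the equation
\begin{equation}\label{6.11}
E=-E^0-\cR E-\cB(A[E],\cU W[E]).
\end{equation}
By Lemma~\ref{lem6.2} and $L^{16}\varepsilon^2\le k^{-0.23}$,
\[
|\cB(A[E_1],\cU W[E_2])|\lesssim k^{-0.23}k^4\varepsilon^2m\,\|E_1\|_0\|E_2\|_0.
\]
Together with \eqref{6.7}, this shows that for large $k_0$ the right side of \eqref{6.11} is a contraction of the ball $\|E\|_0\le\|E^0\|_0+1$. Its fixed point satisfies $\|E+E^0\|_{1/5}\lesssim1$. Set
\[
u=u^0+\cU W[E],\qquad p=\pi[E]+\Delta\dv(W^0+W[E]),\qquad\Psi=\Psi[E].
\]
Then $\dv u=0$, and by \eqref{6.11}
\[
\Delta u+\nabla p+\cB(A,u)=E^0+\chi E+\cR E+\cB(A,\cU W[E])=(\chi-1)E.
\]
This vanishes for $t\ge t_1$. After shrinking nothing else, we have \eqref{1.1} there.

To estimate $A$, write $A=-A[E^0]+A[E+E^0]$ and recall that $k\varepsilon^2=\Theta(\log k)$. The first part is bounded by \eqref{6.8}. The second is $O(L^8k^{-1/5}k\varepsilon^2)$ by \eqref{6.7}. This and \eqref{6.7} give \eqref{6.9}.

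By (a) and \eqref{6.6} we have $k|u|+|\nabla u|+|p|\lesssim k^3m$. Since $A$ is smooth at scale $1/k$, interior regularity for \eqref{3.1} on balls of radius $1/k$ gives smoothness and the bounds for the higher derivatives. (Here we choose the cover so that $\chi=1$ also for $t\ge t_1-1/k_0$.) Finally, \eqref{6.4} holds about any point, and \eqref{6.6} shows that $\cU W[E]$ is negligible compared with $k^2m$. The functions $e^{\zeta_\theta\cdot X}$ are linearly independent on $|X|<1$, and $\max|c_\theta|=1$. Hence $\|u\|_{L^2(B(x,1/k))}\gtrsim k^{1/2}m(x)\gtrsim e^{-\varphi(x)}$.
\end{proof}

\section{Proof of Theorems \ref{thm2}, \ref{thm3} and Corollary \ref{cor}}\label{sec7}

A solution in $\R^3$ gives one in $\R^n$ if we add zero components and let it be independent of the new variables. So we work with the solution of Proposition~\ref{prop6}. In stage $j\ge1$ we have $f\ge k_{j-1}T_{j-1}\gtrsim k^{1/2}$. Thus by \eqref{5.2}
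\begin{equation}\label{7.1}
f\ge\varphi\ge f/2\gtrsim k^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Now $t_\infty<\infty$ by \eqref{5.1}. Extend $u,p,\Psi,A$ by zero to $t\ge t_\infty$. By \eqref{6.9}, \eqref{6.10} and \eqref{7.1}, the functions $u$, $p$, $A\cdot\nabla u$ and $A\otimes u$ tend to zero with all their derivatives as $t\uparrow t_\infty$. So their extensions are smooth and \eqref{1.1} holds for $t>t_1$. The lower bound in \eqref{6.10} shows that $u$ does not vanish on any neighborhood of a point of $\{t=t_\infty\}$. In $\{t_1<t<t_\infty\}$ the coefficients are smooth and $u\not\equiv0$, so by Theorem~\ref{thm1} with constant $\Theta$ it vanishes on no open subset.

Let $Q$ be a fixed ball in $\{t>t_1\}$. The part of $Q$ in stage $j$ has measure $O(T_j)$, and its intersection with $S'$ has measure $O(T_jL_j^{-2})$. Since $L^{-2}=e^{-(\log k)/500}$, \eqref{6.9} gives, for $q\ge1$,
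\[
\int_Q|A|^q\le C^q\sum_jT_j\,\Theta(\log k_j)^qL_j^{-2}\le C^qt_\infty\Big(\sup_{\sigma\ge1}\Theta(\sigma)e^{-\sigma/(500q)}\Big)^q.
\]
By \eqref{2.1} the supremum is $O(\Theta(q))$. Hence $A\in Y_\Theta(Q)$.

As $\Psi\to0$ uniformly when $t\uparrow t_\infty$, the identity $A=\curl\Psi$ holds in distributions across $t=t_\infty$. So $\dv A=0$. Translating $t_\infty e_1$ to the origin and dilating completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $\Theta=1$ and $\lambda=0$. Then $t_\infty=\infty$ and $|A|\le C$. We have $\log(k_{j+1}/k_j)=b_0T_j+O(T_j^2)$. Since $T_j\lesssim e^{-ct_j}$, the sum $\sum T_j^2$ is finite. With constants now depending on $k_0$, it follows that $k\asymp f\asymp e^{b_0t}$ for large $t$. By \eqref{6.10} and \eqref{7.1}, for large $M$ and $\frac14\le r\le1$,
\[
-\log\|u\|_{L^2(B(2Me_1,rM))}\asymp e^{b_0M(2-r)}.
\]
Rescale $B(2Me_1,M)$ to $B_1$. The drift is then bounded by $CM$, and $N\asymp e^{3b_0M/2}$. The logarithm in the statement is comparable to $e^{7b_0M/4}$. Replacing $M$ by $M/C$ proves the theorem.
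\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume \eqref{osg}, and let $u$ vanish to infinite order at $x_0$. For any ball $B(x_0,R)\Subset\Omega$, the rescaled coefficients satisfy \eqref{1.3} with a multiple of $\Theta$. By Theorem~\ref{thm1}, $u=0$ in $B(x_0,R/2)$. Thus the set of zeros of infinite order is open and closed, which proves (i). Statement (ii) is a special case.

For (iii), put $u=v_1-v_2$ and $A=V=-(v_1+v_2)/2$. Then
\[
\Delta u+\dv(u\otimes A+A\otimes u)+\nabla p=0
\]
for some distribution $p$. The tensor here is locally in $L^2$, so $u\in H^1_{loc}$ by elliptic regularity for \eqref{3.1}. As $\dv A=0$, $u$ solves \eqref{1.1}, and (i) applies.

Suppose that \eqref{osg} fails. Theorem~\ref{thm2} with $\lambda=0$ contradicts (i) and (ii). With $\lambda=1$, put $v_1=-A+u/2$ and $v_2=-A-u/2$. Then
\[
v_1\otimes v_1-v_2\otimes v_2=-(u\otimes A+A\otimes u).
\]
Hence $(v_1,-p)$ and $(v_2,0)$ solve the Navier--Stokes system with the same force $F=-\Delta v_2+\dv(v_2\otimes v_2)$. The two velocities belong to $Y_\Theta(B_1)$, agree for $x_1>0$, and are different. This contradicts (iii).
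\end{proof}

\begin{thebibliography}{99}
\bibitem{CET} P. Caro, S. Ervedoza and L. Thabouti, \emph{Quantitative unique continuation for non-regular perturbations of the Laplacian}, arXiv:2411.19021.
\bibitem{Co} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. {\bf 214} (2000), 137--189.
\bibitem{DP} D. Del Santo and M. Prizzi, \emph{Backward uniqueness for parabolic operators whose coefficients are non-Lipschitz continuous in time}, J. Math. Pures Appl. {\bf 84} (2005), 471--491.
\bibitem{Fa} C. Fabre, \emph{Uniqueness results for Stokes equations and their consequences in linear and nonlinear control problems}, ESAIM Control Optim. Calc. Var. {\bf 1} (1996), 267--302.
\bibitem{FL} C. Fabre and G. Lebeau, \emph{Prolongement unique des solutions de l'\'equation de Stokes}, Comm. PDE {\bf 21} (1996), 573--596.
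\bibitem{Ho} L. H\"ormander, \emph{Uniqueness theorems for second order elliptic differential equations}, Comm. PDE {\bf 8} (1983), 21--64.
\bibitem{Je} C. Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, arXiv:2507.23614.
\bibitem{KT1} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. {\bf 54} (2001), 339--360.
\bibitem{KT2} H. Koch and D. Tataru, \emph{Sharp counterexamples in unique continuation for second order elliptic equations}, J. Reine Angew. Math. {\bf 542} (2002), 133--146.
\bibitem{LUW} C.-L. Lin, G. Uhlmann and J.-N. Wang, \emph{Optimal three-ball inequalities and quantitative uniqueness for the Stokes system}, Discrete Contin. Dyn. Syst. {\bf 28} (2010), 1273--1290.
\bibitem{LW} C.-L. Lin and J.-N. Wang, \emph{Optimal three-ball inequalities and quantitative uniqueness for the Stokes system}, arXiv:0812.3730.
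\bibitem{Ma} N. Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form}, Math. Phys. Anal. Geom. {\bf 1} (1998), 273--292.
\bibitem{Me} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR Sb. {\bf 72} (1992), 343--361.
\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. {\bf 11} (1963), 95--100.
\bibitem{Re} R. Regbaoui, \emph{Strong unique continuation for Stokes equations}, Comm. PDE {\bf 24} (1999), 1891--1902.
\bibitem{W1} T. Wolff, \emph{A property of measures in $\R^N$ and an application to unique continuation}, Geom. Funct. Anal. {\bf 2} (1992), 225--284.
\bibitem{W2} T. Wolff, \emph{A counterexample in a unique continuation problem}, Comm. Anal. Geom. {\bf 2} (1994), 79--102.
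\bibitem{Yu} V. I. Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. {\bf 2} (1995), 27--38.
\bibitem{Zh} X. Zhao, \emph{Compactly supported finite-energy stationary solutions of the three-dimensional Navier--Stokes equations}, arXiv:2608.17383.
\end{thebibliography}
\end{document}
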